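# Every finite set of integers greater than one is the length set of a polynomial ideal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geroldinger and Khadam conjectured that every finite nonempty set of integers ≥ 2 is a set of factorization lengths in the monoid of nonzero ideals of a polynomial ring in at least two variables. We prove this over every coefficient domain, and also for $\mathbb Z[X]$, for power series rings and for affine surfaces. The proof encodes an arbitrary hypergraph in an ideal that is relatively cancellative in the sense of Reinhart, and determines all divisors of that ideal. A second, shorter construction proves the Fan–Tringali conjecture for power monoids.

## 1. Introduction

For a domain $R$, let $\mathcal I(R)$ be the monoid of nonzero ideals under multiplication. An *atom* is a proper nonzero ideal that is not a product of two proper ideals. The *length set* $\mathsf L(I)$ is the set of all $k$ such that $I$ is a product of $k$ atoms.

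Kainrath [K] proved that every finite nonempty subset of $\mathbb N_{\ge2}$ is a length set in any Krull monoid with infinite class group and prime divisors in all classes. Geroldinger and Khadam showed that the ideal monoids below are not transfer Krull, so Kainrath's theorem does not apply to them. They conjectured that its conclusion still holds.

**Conjecture** [GK, Conjecture 5.12]. Let $R=D[X_1,\dots,X_n]$, where $D$ is a domain and $n\ge2$. Suppose that all length sets of $\mathcal I(R)$ are finite and nonempty, as is the case when $D$ is noetherian. Then every finite nonempty $L\subseteq\mathbb N_{\ge2}$ is a length set of $\mathcal I(R)$.

### Previous results

To my knowledge, the best previous results are the following.

* Geroldinger and Khadam [GK, Theorem 5.1] realized the intervals $[2,k]$. They proved that $\max L/\min L$ takes every rational value $\ge1$, and that for each $k\ge2$ the length sets containing $k$ have union $\mathbb N_{\ge2}$.
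* Bogdanovic, Cossu and Khadam [BCK, Section 3] constructed new atoms, and new ideals with $\{2,k\}\subseteq\mathsf L(I)\subseteq[2,k]$.
* Bogdanovic and Cossu [BC, Section 3] realized every finite interval of $\mathbb N_{\ge2}$ in the related monoid of monomial ideals.

### New results

**Theorem A.** Let $A$ be a domain with a prime element $\pi$, and let $L\subseteq\mathbb N_{\ge2}$ be finite and nonempty. Then $A[y]$ has an ideal $I$ that contains a power of $(\pi,y)$ and satisfies $\mathsf L(I)=L$.

**Corollary.** Every finite nonempty subset of $\mathbb N_{\ge2}$ is a length set of $\mathcal I(R)$ in each of the following cases:

1. $R=D[X_1,\dots,X_n]$ or $R=D[[X_1,\dots,X_n]]$, where $D$ is any domain and $n\ge2$;
2. $R=\mathbb Z[X]$;
3. $R$ is a two-dimensional domain that is finitely generated over a field.

In particular, the conjecture is true, even without its finiteness hypothesis.

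Theorem A follows from a more precise result. A *hypergraph* $(V,E)$ is a finite nonempty set $V$ with a set $E$ of nonempty subsets, the *edges*, that cover $V$. Call a partition of $V$ *admissible* if every edge meets at most two parts. Call it *terminal* if it is admissible and no proper refinement is admissible. Following Reinhart [R], an element $a$ of a commutative monoid is *relatively cancellative* if $a=bc=bd$ implies $c=d$.

**Theorem B.** Let $A$ and $\pi$ be as in Theorem A. For every hypergraph $(V,E)$, there is a relatively cancellative ideal $I$ of $A[y]$, containing a power of $(\pi,y)$, such that
$$\mathsf L(I)=\{|\mathcal P| : \mathcal P\text{ is a terminal partition of }V\}.$$

Reinhart introduced relative cancellativity for the monoid $\mathcal P_{\mathrm{fin},0}(\mathbb N_0)$ of finite subsets of $\mathbb N_0$ containing $0$, under set addition. Combining it with a separation of scales, he realized all sums of the sets $\{1\}$ and $\{2,k\}$ as length sets of that monoid. Fan and Tringali [FT, Section 5] had conjectured that every finite nonempty subset of $\mathbb N_{\ge2}$ occurs; see also [T, Conjecture 5.1]. We prove this too, with prescribed multiplicities.

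**Theorem C.** Let $r\ge1$, and let $\ell_1,\dots,\ell_r\ge2$ be integers, not necessarily distinct. Some relatively cancellative element of $\mathcal P_{\mathrm{fin},0}(\mathbb N_0)$ has exactly $r$ factorizations, of lengths $\ell_1,\dots,\ell_r$.

Theorem C does not yield Theorem A. The known embedding of the power monoid into the ideal monoid does not preserve atoms [BCK, Section 2.3]. The ideals we construct are not monomial, and we make no claim about the monoid of monomial ideals.

### Method

We follow Reinhart's strategy: build elements in which each divisor determines its cofactor, and separate scales so that different pieces do not interact. Here the scales are $\pi$-adic. We use fractions $z_t=\pi^N/(y-a_t)$ with $N$ so large that $z_sz_t\equiv0\pmod{\pi^2}$ for $s\ne t$. This reduces ideal multiplication to linear algebra.

The "type" of an ideal in Section 3 is modelled on Zariski's factorization of complete ideals [ZS, Appendix 5], although we use no result of that theory. For edges of size three, admissible partitions are the colourings without rainbow edges studied in [V].

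## 2. Theorem B implies Theorem A and the Corollary

**Lemma 1.** Every finite nonempty $L\subseteq\mathbb N_{\ge2}$ is the set of sizes of the terminal partitions of some hypergraph.

*Proof.* Suppose first that $\min L=2$. Let $V$ be a disjoint union of *blocks*: one of size $\ell-1$ for each $\ell\in L$, and two more of size $1$. The edges are the triples whose elements lie in three different blocks.

For a block $X$, let $\mathcal P_X$ consist of $V\setminus X$ and the singletons of $X$. It has $|X|+1$ parts. It is admissible because each edge has at most one element in $X$.

A proper refinement of $\mathcal P_X$ splits $V\setminus X$. This set contains at least two blocks, so the graph joining its elements from different blocks is connected. Hence the refinement separates two elements of $V\setminus X$ from different blocks. Together with an element of $X$, they form an edge meeting three parts. Thus $\mathcal P_X$ is terminal, and every $\ell\in L$ occurs.

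Now let $\mathcal P$ be terminal with at least three parts. Form the bipartite graph in which a part is adjacent to the blocks it meets. A matching of size three would give an edge of the hypergraph meeting three parts. By König's theorem, the graph therefore has a vertex cover of size at most two.

Each side has at least three vertices and no vertex is isolated. So the cover consists of one part and one block $X$. That part contains $V\setminus X$, so $\mathcal P_X$ refines $\mathcal P$, and hence $\mathcal P=\mathcal P_X$. The one-part partition is not terminal, and $2\in L$. Thus the set of sizes is exactly $L$.

In general, put $c=\min L-2$ and take the hypergraph for $L-c$. Add $c$ new vertices, each lying only in its own singleton edge. In a terminal partition each new vertex is a part by itself, so all sizes increase by $c$. ∎

Theorem A follows from Lemma 1 and Theorem B.

We will also use the following **transfer principle**. Let $\mathfrak q$ be a nonzero ideal of a domain $R$. The ideals containing a power of $\mathfrak q$ form a submonoid of $\mathcal I(R)$. It contains all divisors of its members, because a divisor of an ideal contains that ideal. Up to isomorphism, it depends only on the inverse system $(R/\mathfrak q^k)_k$. So this system determines the length sets and the relative cancellativity of these ideals.

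*Proof of the Corollary.* For polynomial rings, take $A=D[X_1,\dots,X_{n-1}]$ and $\pi=X_1$. For power series rings, take $A=D[[X_1,\dots,X_{n-1}]]$ and $\pi=X_1$, and transfer from $A[y]$ to $A[[y]]$. For (2), take $A=\mathbb Z$ and $\pi=2$.

In case (3), there is a maximal ideal $\mathfrak m$ such that $R_{\mathfrak m}$ is regular of dimension two. By Cohen's structure theorem, its completion is $K[[x,y]]$ for a field $K$. Transfer from $K[x,y]$. ∎

Sections 3–6 prove Theorem B.

## 3. Ideals and partial fractions

Let $\mathcal O$ be the $\pi$-adic completion of $A$. Then $\mathcal O/\pi^k\mathcal O=A/\pi^kA$ for all $k$, and $\bigcap_k\pi^k\mathcal O=0$. The element $\pi$ is a nonzerodivisor in the Jacobson radical of $\mathcal O$. Since $\Lambda=\mathcal O/\pi\mathcal O$ is a domain, $\mathcal O$ is a domain and the $\pi$-adic order is a valuation $v$. Extend $v$ to an algebraic closure $F$ of the fraction field. An element of $\mathcal O[1/\pi]$ with $v\ge0$ lies in $\mathcal O$.

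By the transfer principle, it suffices to prove Theorem B in
$$R=\mathcal O[y].$$

Fix a hypergraph $(V,E)$. A *flag* is a pair $(h,e)$ with $h\in e\in E$. Let $\Omega$ be the disjoint union of $V$, $E$ and the set of flags. Choose a bijection $\iota:\Omega\to\{2,\dots,|\Omega|+1\}$ and put
$$a_t=\begin{cases}\pi+\pi^{\iota(t)}&t\in E,\\ \pi^{\iota(t)}&t\notin E,\end{cases}\qquad N=|\Omega|+3,\qquad z_t=\frac{\pi^N}{y-a_t}.$$
For $s\ne t$, the difference $a_s-a_t$ is a unit times $\pi^k$ with $1\le k\le N-3$. We have
$$yz_t=a_tz_t+\pi^N,\qquad z_sz_t=\frac{\pi^N}{a_s-a_t}\,(z_s-z_t)\quad(s\ne t).\tag{1}$$

For a function $m:\Omega\to\mathbb N_0$, put
$$|m|=\sum_t m(t),\qquad f_m=\prod_t(y-a_t)^{m(t)},\qquad B_m=\bigoplus_{t}\bigoplus_{k=1}^{m(t)}\mathcal O z_t^k.$$
Then $f_mB_m\subseteq\pi R$. Repeated use of (1) gives
$$B_mB_{m'}\subseteq B_{m+m'},\qquad yB_m\subseteq\pi^N\mathcal O+\pi B_m.\tag{2}$$
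In particular, $R+B_m$ is an $R$-module.

Put $B=\bigcup_mB_m$. Then $\mathcal B=R\oplus B$ is a ring. **A bar always denotes the image in $\overline{\mathcal B}=\mathcal B/\pi^2\mathcal B=\bar R\oplus\bar B$.** By (1),
$$\bar z_s\bar z_t=0\ \ (s\neq t),\qquad y\bar z_t=\begin{cases}\pi\bar z_t&t\in E,\\0&t\notin E.\end{cases}\tag{3}$$
Hence $\bar B$ is an ideal of $\overline{\mathcal B}$, and $y^2\bar B=0$.

The discs $\Delta_t=\{\xi\in F:v(\xi-a_t)\ge N\}$ are pairwise disjoint.

**Lemma 2.** For a monic $p\in R$, the following are equivalent.

1. $p\in f_m(1+B_m)$.
2. All roots of $p$ lie in the discs, and exactly $m(t)$ of them lie in $\Delta_t$, counted with multiplicity.

*Proof.* Assume the first condition. If $\xi\in F$ lies in no disc, then $v(z_t(\xi))>0$ for all $t$. Hence $v(p(\xi))=v(f_m(\xi))<\infty$. So all roots lie in the discs, say $\mu(t)$ of them in $\Delta_t$.

For such $\xi$ and any $\rho\in\Delta_s$, we have $v(\xi-\rho)=v(\xi-a_s)$. Therefore
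$$\sum_s(\mu(s)-m(s))\,v(\xi-a_s)=0.$$
Apply this to $\xi=a_t+\pi^{N-1}$ and to $\xi=a_t+\pi^{N-2}$. The terms with $s\ne t$ agree in the two equations. Subtracting gives $\mu(t)=m(t)$.

Assume the second condition. For a root $\rho\in\Delta_t$,
$$\frac{y-\rho}{y-a_t}=1+cz_t,\qquad\text{where } c=\frac{a_t-\rho}{\pi^N}\text{ and }v(c)\ge0.$$
Multiply these expressions and use (1). This gives
$$p/f_m=1+\sum_t\sum_{k=1}^{m(t)}c_{t,k}z_t^k\qquad\text{with }v(c_{t,k})\ge0.$$
The differences $a_s-a_t$ are units in $\mathcal O[1/\pi]$, so $p/f_m$ has a partial fraction expansion over that ring. By uniqueness of the expansion, $c_{t,k}\in\mathcal O[1/\pi]$. Hence $c_{t,k}\in\mathcal O$. ∎

We say that such a polynomial has *type* $m$. By Lemma 2 the type is unique. Moreover, a product of monic polynomials has a type if and only if each factor does, and then the types add.

An ideal $J$ of $R$ has *type* $m$ if $J\subseteq f_m(R+B_m)$ and $J$ contains a monic polynomial of type $m$. In that case the image of $J$ in $\Lambda[y]$ is $(y^{|m|})$, and every monic element of $J$ of degree $|m|$ has type $m$. So $J$ determines $m$, and $J=R$ exactly when $m=0$. By (2), types add under multiplication of ideals.

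If $J$ has type $m$, define the $\mathcal O$-module
$$U(J)=f_m^{-1}J\cap B_m.$$
Choose any $w\in B_m$ with $f_m(1+w)\in J$. Division with remainder by this monic polynomial gives
$$J=f_m\bigl(R(1+w)+U(J)\bigr).\tag{4}$$

**Lemma 3.** Let $J$ and $J'$ have types $m$ and $m'$. Write them as in (4), with data $w,U$ and $w',U'$. Then $\bar U$ and $\bar U'$ are $R$-submodules of $\bar B$, and
$$\overline{U(JJ')}=(1+\bar w')\bar U+(1+\bar w)\bar U'+\bar U\bar U'.$$

*Proof.* Put $M=f_m^{-1}J$ and $M'=f_{m'}^{-1}J'$. Since $\bar B$ is an ideal, an element $\bar r(1+\bar w)+\bar u$ of $\bar M$ has component $\bar r$ in $\bar R$. Thus $\bar U=\bar M\cap\bar B$, which is an $R$-module. The same argument applies to $J'$ and to $JJ'$. Finally,
$$\bar M\bar M'=\bar R(1+\bar w)(1+\bar w')+(1+\bar w')\bar U+(1+\bar w)\bar U'+\bar U\bar U'.$$
Intersecting with $\bar B$ gives the formula. ∎

## 4. The construction

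For $S\subseteq V$, let $\partial S$ be the set of edges meeting both $S$ and $V\setminus S$. Define $m_S:\Omega\to\mathbb N_0$ on vertices, flags and edges by
$$m_S(h)=m_S(h,e)=\begin{cases}1&h\in S,\\0&h\notin S,\end{cases}\qquad m_S(e)=\begin{cases}2&e\subseteq S,\\1&e\in\partial S,\\0&e\cap S=\emptyset.\end{cases}$$
Write $f_S$ and $B_S$ for $f_{m_S}$ and $B_{m_S}$. Put
$$W_S=\sum_{e\in\partial S}\mathcal Oz_e=B_S\cap B_{V\setminus S}.$$
For each flag, put $u_{h,e}=z_h+z_{(h,e)}+z_e$. Define
$$U_S=\pi B_S+\sum_{h\in S}\sum_{e\ni h}\mathcal O\,u_{h,e}+\sum_{e\subseteq S}\mathcal O\,z_e^2\ \subseteq\ B_S.$$
For $w\in B_S$, define
$$J(S,w)=f_S\bigl(R(1+w)+U_S\bigr).$$

This is an ideal of $R$, because (2) gives
$$yU_S\subseteq\pi^N\mathcal O+\pi B_S\subseteq R(1+w)+\pi B_S.$$
It has type $m_S$, and $U(J(S,w))=U_S$. Hence $J(S,w)=J(S,w_1)$ if and only if $w-w_1\in U_S$.

**The ideal of Theorem B is $I=J(V,0)$.**

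For each $t$, the ideal $I$ contains a power of $\pi$ times $f_V/(y-a_t)^{m_V(t)}$. These polynomials generate the unit ideal of $\mathcal O[1/\pi][y]$, so $I$ contains a power of $\pi$. It also contains $f_V\equiv y^{|m_V|}\pmod\pi$. Hence $I$ contains a power of $(\pi,y)$.

For $b\in B$, let $b_t$ denote the coefficient of the first power $z_t$ in $b$.

**Lemma 4.**

(a) An element $b\in B_S$ lies in $U_S$ if and only if, for all $h\in V$ and all $e\in E$,
$$b_h\equiv\sum_{e'\ni h}b_{(h,e')},\qquad b_e\equiv\sum_{h'\in e}b_{(h',e)}\pmod\pi.\tag{5}$$
In particular, $U_S=U_V\cap B_S$.

(b) If $U\subseteq B_S$ is an $\mathcal O$-submodule with $\bar U=\bar U_S$, then $U=U_S$.

*Proof.* (a) The generators of $U_S$ satisfy (5). Conversely, suppose $b\in B_S$ satisfies (5), and consider
$$b-\sum_{h\in S}\sum_{e\ni h}b_{(h,e)}u_{h,e}\in B_S.$$
All its coefficients of first powers are divisible by $\pi$. So it lies in $\pi B_S+\sum_{e\subseteq S}\mathcal Oz_e^2$.

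(b) We have $\pi^2B_S\subseteq\pi U_S$. The hypothesis therefore gives $U\subseteq U_S$ and $U_S=U+\pi U_S$. Since $U_S$ is finitely generated, Nakayama's lemma applies. ∎

Call disjoint sets $S,T\subseteq V$ *compatible* if every edge meeting both is contained in $S\cup T$. In that case $m_S+m_T=m_{S\cup T}$.

**Lemma 5.** If $S$ and $T$ are compatible, $w\in B_S$ and $w'\in B_T$, then
$$J(S,w)\,J(T,w')=J(S\cup T,w+w').$$

*Proof.* Let $Q$ be the $\mathcal O$-span of the $z_e^2$ for the edges $e$ meeting both $S$ and $T$. The definitions give
$$U_{S\cup T}=U_S+U_T+Q.\tag{6}$$
By (3), $\bar B_S\bar B_T\subseteq\bar Q$. If $h\in e\cap S$ and $h'\in e\cap T$, then $\bar u_{h,e}\bar u_{h',e}=\bar z_e^{\,2}$. Hence $\bar U_S\bar U_T=\bar Q$.

Let $P$ be the product ideal, which has type $m_{S\cup T}$. By Lemma 3,
$$\overline{U(P)}=\bar U_S+\bar U_T+\bar Q=\bar U_{S\cup T}.$$
Lemma 4(b) gives $U(P)=U_{S\cup T}$. Finally, $P$ contains $f_{S\cup T}(1+w+w'+ww')$, and
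$$ww'\in Q+\pi^2B_{S\cup T}\subseteq U_{S\cup T}.$$
The claim now follows from (4). ∎

## 5. All divisors of $I$

**Proposition 6.** Let $J$ and $J'$ be any ideals of $R$ with $JJ'=I$. Then there are $S\subseteq V$ and $w_0\in W_S$ such that
$$J=J(S,w_0),\qquad J'=J(V\setminus S,-w_0).$$

*Proof.* **Step 1: both factors have types.**

Put $d=|m_V|$. The images of $J$ and $J'$ in $\Lambda[y]$ have product $(y^d)$. Write them as $y^k\mathfrak a$ and $y^{k'}\mathfrak a'$, where neither $\mathfrak a$ nor $\mathfrak a'$ is contained in the prime ideal $(y)$. Then $k+k'=d$ and $\mathfrak a\mathfrak a'=\Lambda[y]$. So the images are $(y^k)$ and $(y^{k'})$.

It follows that $R=J+\sum_{i<k}\mathcal Oy^i+\pi R$. Since $J\supseteq I$ contains a power of $\pi$, iteration gives $R=J+\sum_{i<k}\mathcal Oy^i$. Hence $J$ contains a monic polynomial $p$ of degree $k$. Likewise, $J'$ contains a monic $p'$ of degree $k'$.

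The product $pp'\in I$ is monic of degree $d$, so it has type $m_V$. Thus $p$ and $p'$ have types $m$ and $m'$ with $m+m'=m_V$.

Let $g\in J$ have degree less than $k$. Then $(p+g)p'$ also has type $m_V$, so $p+g$ has type $m$. Hence $g\in f_mB_m$. Division by $p$ now shows that $J$ has type $m$. In the same way, $J'$ has type $m'$.

Write $J$ and $J'$ as in (4), with data $w,U$ and $w',U'$. Let $Q$ be the $\mathcal O$-span of the $z_e^2$ for the edges with $m(e)=m'(e)=1$. Then $\bar B_m\bar B_{m'}\subseteq\bar Q\subseteq\bar U_V$. Adding $\bar Q$ to both sides of the formula in Lemma 3 gives
$$\bar U_V=\bar U+\bar U'+\bar Q.\tag{7}$$
Since $\pi^2B_V\subseteq U_V$, it follows that $U,U'\subseteq U_V$. So all their elements satisfy (5).

**Step 2: the types come from a bipartition of $V$.**

Put $S=\{h\in V:m(h)=1\}$ and $T=V\setminus S$. We show that $m=m_S$ and $m'=m_T$.

Let $(h,e)$ be a flag with $m(h,e)=1$. By (7), we can write $\bar u_{h,e}=\bar b+\bar b'+\bar q$ with $b\in U$, $b'\in U'$ and $q\in Q$. No flag lies in the supports of both $m$ and $m'$. Therefore, modulo $\pi$, we have $b_{(h,e)}\equiv1$, and all other flag coefficients of $b$ vanish. By (5), $b_h\equiv b_e\equiv1$. Hence $m(h)=1$ and $m(e)\ge1$.

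The same implication holds for $m'$, and each flag lies in the support of exactly one of $m,m'$. It follows that $m$ agrees with $m_S$ on vertices and flags. It also follows that $m(e)\ge1$ if $e$ meets $S$, and $m'(e)\ge1$ if $e$ meets $T$. This settles the edges in $\partial S$.

By symmetry, it remains to exclude an edge $e\subseteq S$ with $m(e)=m'(e)=1$. Suppose there is one. By (1), there is a ring homomorphism $\sigma:\mathcal B\to\Lambda[Z]$ that reduces coefficients modulo $\pi$ and satisfies
$$\sigma(z_e)=Z,\qquad\sigma(y)=0,\qquad\sigma(z_t)=0\quad(t\ne e).$$
Every $b'\in U'$ has $b'_{(h,e)}=0$ for all $h\in e$. So $b'_e\equiv0\pmod\pi$ by (5), and $\sigma(U')=0$. Hence
$$\sigma(f_{m'}^{-1}J')=\Lambda\,\sigma(1+w'),\qquad\sigma(f_m^{-1}J)\subseteq\Lambda+\Lambda Z.$$
Thus $\sigma(f_V^{-1}I)$ lies in a $\Lambda$-module generated by two elements. But $f_V^{-1}I$ contains $1$, $u_{h,e}$ and $z_e^2$, for any $h\in e$. Their images $1,Z,Z^2$ are linearly independent over the fraction field of $\Lambda$. This is a contradiction.

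So $m=m_S$ and $m'=m_T$, and $Q$ is spanned by the $z_e^2$ with $e\in\partial S$.

**Step 3: $U=U_S$ and $U'=U_T$.**

By Lemma 4(a), $U\subseteq U_V\cap B_S=U_S$.

Let $c\in U_S$. Use (7) to write $\bar c=\bar b+\bar b'+\bar q$ with $b\in U$, $b'\in U'$ and $q\in Q$. None of $c,b,b'$ involves $z_e^2$ for $e\in\partial S$, so $\bar q=0$. Therefore
$$\bar b'=\bar c-\bar b\in\bar B_S\cap\bar B_T=\bar W_S.$$
In particular, the flag coefficients of $b'$ vanish modulo $\pi$. By (5), $\bar b'\in\pi\bar W_S$.

For $e\in\partial S$, choose $h\in e\cap S$. By (3), $\pi\bar z_e=y\bar u_{h,e}$. Thus $\pi\bar W_S\subseteq y\bar U_S$, and we obtain
$$\bar U_S=\bar U+y\bar U_S.$$
By Lemma 3, $\bar U$ is an $R$-module, and we know $y^2\bar B=0$. Substituting the equation into itself gives $\bar U_S=\bar U$. Lemma 4(b) yields $U=U_S$. Symmetrically, $U'=U_T$.

**Step 4: normalizing $w$ and $w'$.**

We now have $J=J(S,w)$ and $J'=J(T,w')$. Since $S$ and $T$ are compatible, Lemma 5 gives $J(V,w+w')=J(V,0)$. So $w+w'\in U_V$.

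By (6), $w+w'=c+c'+q$ with $c\in U_S$, $c'\in U_T$ and $q\in Q$. Comparing the coefficients of $z_e^2$ for $e\in\partial S$ gives $q=0$. Hence
$$w_0:=w-c=-(w'-c')\in B_S\cap B_T=W_S.$$
Then $J=J(S,w_0)$ and $J'=J(T,-w_0)$. ∎

## 6. Proof of Theorem B

**Relative cancellativity.** Suppose that $I=JJ'=JJ''$. The type of $J$ determines $S$ in Proposition 6. Put $T=V\setminus S$. Then, for some $w,w_1\in W_S$,
$$J=J(S,w)=J(S,w_1),\qquad J'=J(T,-w),\qquad J''=J(T,-w_1).$$
We have $w-w_1\in U_S\cap W_S\subseteq U_V\cap B_T=U_T$. Hence $J'=J''$.

**Products give admissible partitions.** Let $I=J_1\cdots J_k$ with all $J_i$ proper. By Proposition 6, $J_i=J(S_i,w_i)$ with $S_i\ne\emptyset$ and $w_i\in W_{S_i}$. Types add, so $\sum_i m_{S_i}=m_V$. Evaluating at the vertices shows that the $S_i$ partition $V$. If an edge $e$ meets $r\ge2$ parts, then $r=\sum_i m_{S_i}(e)=2$. So the partition is admissible.

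**Every admissible partition occurs.** If $\{S_1,\dots,S_k\}$ is admissible, then $S_1\cup\dots\cup S_{i-1}$ and $S_i$ are compatible for each $i$. By Lemma 5, $I=\prod_iJ(S_i,0)$.

**All the $J_i$ are atoms if and only if the partition is terminal.** Suppose some $J_i$ is a product of two proper ideals. Substituting this product gives a decomposition of $I$ whose partition is a proper admissible refinement.

Conversely, suppose there is a proper admissible refinement. Merging parts preserves admissibility. So we may assume that the refinement only splits one part $S_i$ into two nonempty sets $S'$ and $S''$. These sets are compatible. Since $W_{S_i}\subseteq B_{S'}+B_{S''}$, we can write $w_i=w'+w''$ with $w'\in B_{S'}$ and $w''\in B_{S''}$. By Lemma 5,
$$J_i=J(S',w')\,J(S'',w''),$$
so $J_i$ is not an atom.

Therefore $\mathsf L(I)$ is the set of sizes of the terminal partitions. This proves Theorem B, and with it Theorem A and the Corollary. ∎

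## 7. Proof of Theorem C

This section is independent of the preceding ones. It extends the two-layer sets $X+\{0,n\}$ of [R, Proposition 3.6] by allowing the two layers to differ.

Put $n=\sum_j(\ell_j-1)$, and partition $\{1,\dots,n\}$ into sets $G_1,\dots,G_r$ with $|G_j|=\ell_j-1$. Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis of $\mathbb Z^n$. For $G\subseteq\{1,\dots,n\}$, let $G^c$ be its complement and put $K_G=\sum_{i\in G}\{0,\mathbf e_i\}$. Write $K=\{0,1\}^n$.

Let $X_j$ be the set of $x\in\mathbb Z^n$ such that

* the coordinates in $G_j$ lie in $\{0,1,2\}$ and are not all zero;
* all other coordinates lie in $\{-1,0\}$.

Put $X=\{0\}\cup X_1\cup\dots\cup X_r$.

**Lemma 7.** The equation $K_G+Y=X$ has a solution $Y\subseteq\mathbb Z^n$ if and only if $G\subseteq G_j$ for some $j$. The solution is then unique.

*Proof.* A solution exists exactly when $X$ is a union of translates of $K_G$. Each of $X_1,\dots,X_r$ is a union of translates of $K$, and $0\in K_{G_j}\subseteq X$. So a solution exists if $G\subseteq G_j$.

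Suppose $G$ contains indices $i,i'$ from two different sets $G_j$. None of $-\mathbf e_i$, $-\mathbf e_{i'}$, $\mathbf e_i+\mathbf e_{i'}$ lies in $X$. So no translate of $K_G$ inside $X$ contains $0$, and there is no solution.

For uniqueness, let $i\in G_j$. A point of $X$ with $x_i=-1$ has a positive coordinate outside $G_j$, and a point with $x_i=2$ has none. So every line parallel to $\mathbf e_i$ meets $X$ in at most three points.

Now suppose $Z=\{0,\mathbf e_i\}+Y\subseteq X$. On each such line, $Y$ is empty, a single point, or two adjacent points. Hence $Y=Z\cap(Z-\mathbf e_i)$, which is again a subset of $X$. Cancelling the summands of $K_G$ one at a time proves uniqueness. ∎

For $G$ contained in some $G_j$, call the solution $Y_G$. Let $\mathbf 1=(1,\dots,1)$ and define
$$H_G=(K_{G^c}\times\{0\})\cup\bigl((Y_G+\mathbf 1)\times\{1\}\bigr),\qquad H=H_\emptyset.$$
Since $Y_G\subseteq X$, these are subsets of $\{0,1,2,3\}^{n+1}$ containing $0$.

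We first factor $H$ in the monoid of finite subsets of $\mathbb N_0^{n+1}$ containing $0$. Call such a set *flat* if its last coordinate is identically zero, and regard each $K_G$ as flat.

Suppose $H=P+P'$. The maxima of each coordinate add. So exactly one summand is flat, say $P$. The sum of $P$ and the lower layer of $P'$ is $K$. These two sets must use complementary sets of coordinates, so they are $K_G$ and $K_{G^c}$ for some $G$. Applying Lemma 7 to the upper layer shows that the decompositions of $H$ are exactly
$$H=K_G+H_G,\qquad G\subseteq G_j\text{ for some }j.\tag{8}$$
Each summand determines $G$, so $H$ is relatively cancellative.

If $G\subsetneq G_j$, then relative cancellativity gives $H_G=K_{G_j\setminus G}+H_{G_j}$. So $H_G$ is not an atom.

On the other hand, suppose $H_{G_j}=P+P'$ with $P$ flat. By (8), $K_{G_j}+P=K_G$, where $G$ contains $G_j$ and is contained in one of $G_1,\dots,G_r$. Hence $G=G_j$ and $P=\{0\}$. So $H_{G_j}$ is an atom.

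A factorization of $H$ has exactly one atom that is not flat. By the above, this atom is some $H_{G_j}$, and the other atoms sum to $K_{G_j}$. Every summand of a cube $K_G$ is again such a cube. So those atoms are the sets $\{0,\mathbf e_i\}$ with $i\in G_j$, each occurring once. Thus $H$ has exactly the $r$ factorizations
$$H=H_{G_j}+\sum_{i\in G_j}\{0,\mathbf e_i\}\qquad(1\le j\le r),$$
of lengths $\ell_1,\dots,\ell_r$.

Finally, the additive map $\varphi(x)=\sum_i x_i7^{i-1}$ is injective on $\{0,\dots,6\}^{n+1}$. For subsets $P,P',Z$ of $H$, we therefore have $P+P'=Z$ if and only if $\varphi(P)+\varphi(P')=\varphi(Z)$. Every divisor of $\varphi(H)$ in $\mathcal P_{\mathrm{fin},0}(\mathbb N_0)$ is a subset of $\varphi(H)$. So $\varphi(H)$ is relatively cancellative, and its factorizations correspond exactly to those of $H$. ∎
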